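\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\newtheorem*{factG}{Garside's lemma}
\newtheorem*{factA}{Acyclicity}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{exam}[prop]{Example}
\newtheorem*{rema*}{Remark}

\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\BB}[1]{B_{#1}^{\scriptscriptstyle+}}
\newcommand{\inv}{^{-1}}
\newcommand{\lf}{<^{\scriptscriptstyle+}}
\newcommand{\multe}{\succcurlyeq}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\s}{\sigma}
\newcommand{\ShortLex}{\mathtt{ShortLex}}

\begin{document}

\hfill{\tiny 2026-12}

\title{Alternating normal forms and the braid ordering: a short proof}
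\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dehornoy's theorem that, through the alternating
decomposition, the standard ordering of the braid monoid~$\BB n$ is the
$\ShortLex$-extension of that of~$\BB{n-1}$. The proof constructs paths in the
Cayley graph of the monoid. It uses only Garside's lemma on common multiples of
two generators and, at the very end, the acyclicity of the ordering. Burckel's
theorem, on which the original proof rests, becomes a consequence, as do the
linearity of the ordering, the well-ordering of~$\BB n$, and the quadratic bound
for comparing braids.
\end{abstract}
\maketitle

The purpose of this paper is to explain, by an elementary argument, why the
alternating normal form of positive braids determines their standard ordering.
This connection was established by P.\,Dehornoy in~\cite{Alt}. His proof goes
through a difficult theorem of S.\,Burckel~\cite{Bur}, and he asks for a direct
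one in~\cite[Section~6.2]{Alt}.

Let $\BB n$ be the submonoid of the braid group~$B_n$ generated by
$\s_1, \dots, \s_{n-1}$, and let $\Phi_n$ be the flip automorphism
$\s_i \mapsto \s_{n-i}$. For braids~$x, y$, one writes $x < y$ when $x\inv y$ is
represented by a nonempty word whose generator of highest index occurs with
positive exponents only. Here is the result to be proved.

\begin{thrmA}[Dehornoy \cite{Alt}]
Assume $n \ge 3$.

$(i)$ For each $x$ in~$\BB n$, there is exactly one nonempty sequence
$(x_p, \dots, x_1)$ in~$\BB{n-1}$ such that
$$x = \Phi_n^{p-1}(x_p) \cdots \Phi_n(x_2)\, x_1$$
and, for $2 \le r \le p$, the set of generators that right divide
$\Phi_n^{p-r}(x_p) \cdots \Phi_n(x_{r+1})\, x_r$ is~$\{\s_1\}$. It is computed
from $x^{(0)} = x$ by taking for~$x_r$ the greatest right divisor of~$x^{(r-1)}$
in~$\BB{n-1}$ and putting $x^{(r)} = \Phi_n(x^{(r-1)} x_r\inv)$.

$(ii)$ If $(x_p, \dots, x_1)$ and $(y_q, \dots, y_1)$ are the sequences of~$x$
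and~$y$, then $x < y$ is equivalent to the following condition: either $p < q$,
or $p = q$, the sequences differ, and $x_r < y_r$ holds in~$\BB{n-1}$ for the
largest~$r$ with $x_r \ne y_r$.
\end{thrmA}

The substance is in~$(ii)$. In~\cite{Alt}, the decomposition is iterated into a
normal form, the latter is identified with Burckel's normal form, and Burckel's
theorem is applied; that theorem is proved by a transfinite induction involving
a reduction procedure on words. The other proof we know of is due to
T.\,Ito~\cite{Ito}, who treats all finite Thurston-type orderings. It avoids
Burckel's theorem, but it relies on an analysis of the subwords of normal words
and on the subword property (inserting a generator anywhere increases a braid),
itself a substantial result. For the dual braid monoids and a different normal
form, an analogue of~$(ii)$ was proved directly by J.\,Fromentin~\cite{Fro}.
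Attempts to order other Garside groups by means of alternating decompositions
appear in~\cite{ArP, FrG}.

Our proof needs neither normal words nor the subword property, and it does not
assume that $<$ is linear. The idea is to prove more: when the sequence of~$x$ is
smaller than that of~$y$, we find a word witnessing $x < y$ that, read from~$x$,
\emph{never leaves the positive monoid}. Because of the flip, the induction
hypothesis provides such a path in which the \emph{lowest} generator occurs
positively, and we have to convert it into one in which the \emph{highest}
generator does. Staying in the monoid makes this possible, since right
divisibility can then be followed along the path, one letter at a time. The
conversion is Proposition~\ref{P:Key}, and it rests on two lemmas of a few lines
each.

The second result of~\cite{Alt} follows in the same way as there. We include the
argument for completeness.

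\begin{thrmB}[Dehornoy \cite{Alt}]
For fixed~$n$, the braids represented by two $n$-strand braid words of length at
most~$\ell$ can be compared with respect to~$<$ in time~$O(\ell^2)$.
\end{thrmB}

Section~\ref{S:Split} sets up the decomposition and proves Theorem~A$(i)$.
Section~\ref{S:Paths} contains the two lemmas on paths, and
Section~\ref{S:Order} proves Theorem~A$(ii)$. In Section~\ref{S:Appl}, we deduce
linearity, the well-order property, Theorem~B, and Burckel's theorem. Two
questions are stated in Section~\ref{S:Open}.

\begin{rema*}
The notions of Section~\ref{S:Split} are those of~\cite{Alt}. Words drawn in a
part of the Cayley graph are a tool from Dehornoy's work on handle
reduction~\cite{Han}, and he used them in~\cite{Sti} to study the ordering of the
divisors of a power of the Garside element. Direct computations establishing
Theorem~A$(ii)$ for $n = 3$, and for some special braids~$y$, are indicated
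in~\cite[Section~6.2]{Alt}. What we believe to be new is
Proposition~\ref{P:Key} and the induction built on it.
\end{rema*}

Throughout, $\overline w$ is the braid represented by a word~$w$, and $\Phi$
stands for~$\Phi_n$.

\section{The splitting of a positive braid}
\label{S:Split}

We first state the two classical results on which Theorem~A will rest. Then we
construct the decomposition and the associated ordering.

\subsection{Two classical results}

Elements of~$\BB n$ are called \emph{positive}. The braid relations
$$\s_i\s_j = \s_j\s_i \quad (\vert i-j \vert \ge 2), \qquad
\s_i\s_j\s_i = \s_j\s_i\s_j \quad (\vert i-j \vert = 1)$$
preserve length, so a positive braid~$x$ has a well-defined
length~$\vert x \vert$. As usual, $B_m$ is viewed as a subgroup of~$B_n$ for
$m \le n$. For positive~$x, y$, we write $x \multe y$, and say that $y$
\emph{right divides}~$x$, if $xy\inv$ is positive.

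\begin{factG}[\cite{Gar}]
Let $x$ be a positive braid with $x \multe \s_i$ and $x \multe \s_j$. Then we
have $x \multe \s_i\s_j$ if $\vert i-j \vert \ge 2$, and
$x \multe \s_j\s_i\s_j$ if $\vert i-j \vert = 1$.
\end{factG}

\begin{defi}
A braid word is \emph{upper of index~$i$} if it contains~$\s_i$, but
neither~$\s_i\inv$ nor any~$\s_j^{\pm1}$ with $j > i$. It is \emph{lower of
index~$i$} if it contains~$\s_i$, but neither~$\s_i\inv$ nor any~$\s_j^{\pm1}$
with $j < i$.
\end{defi}

So $x < y$ means that $x\inv y$ is represented by an upper word. This relation
is invariant under left multiplication, and it is transitive because a product
of upper words is upper. That it is a strict partial ordering is the following
statement, of which a short proof is given in~\cite{Lar}.

\begin{factA}[\cite{Deh}]
No upper word represents the trivial braid.
\end{factA}

\subsection{Heads and tails}

For $J \subseteq \{1, \dots, n-1\}$, let $M_J$ be the monoid generated by
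the~$\s_j$ with $j \in J$. A positive braid is \emph{$J$-reduced} if none of
these generators right divides it.

\begin{lemm}
\label{L:Head}
Each $x$ in~$\BB n$ can be written uniquely as $x = ct$ with $c$ a $J$-reduced
positive braid and $t \in M_J$.
\end{lemm}

\begin{proof}
For existence, divide on the right by generators of~$M_J$ as long as possible.
For uniqueness, use induction on~$\vert x \vert$. If $x$ is $J$-reduced, then
$t = 1$ is forced. Otherwise, consider two decompositions
$x = ct = \tilde c\,\tilde t$. We have $t \in M_J\s_i$ and
$\tilde t \in M_J\s_j$ for some $i, j \in J$. There is a positive~$z$ such that
both $x\s_i\inv$ and $x\s_j\inv$ lie in~$zM_J$: this is trivial for $i = j$, and
it is Garside's lemma for $i \ne j$. By the existence part, we may take $z$ to be
$J$-reduced. The induction hypothesis, applied to $x\s_i\inv$ and
to~$x\s_j\inv$, gives $c = z = \tilde c$.
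\end{proof}

We call $c$ the \emph{$J$-head} of~$x$, and $t$ its \emph{$J$-tail}. By
uniqueness, for $z$ positive and $h \in M_J$, the braids $z$ and~$zh$ have the
same $J$-head, and $h$ right divides the $J$-tail of~$zh$. In particular, the
$J$-tail of~$x$ is the greatest right divisor of~$x$ in~$M_J$.

\subsection{The splitting}

Assume $n \ge 3$. For $J = \{1, \dots, n-2\}$, that is, for $M_J = \BB{n-1}$, we
simply say \emph{reduced}, \emph{head}, and \emph{tail}. We denote by~$x'$ the
flip of the head of~$x$, so that
\begin{equation}
\label{E:Step}
x = \Phi(x')\, x_1, \quad \text{with $\Phi(x')$ reduced and $x_1 \in \BB{n-1}$.}
\end{equation}

\begin{proof}[Proof of Theorem~A$(i)$]
The recursion in the statement iterates~\eqref{E:Step}: we have
$x^{(r-1)} = \Phi(x^{(r)})\,x_r$ with $\Phi(x^{(r)})$ reduced. Hence, for
$r \ge 1$, no generator other than~$\s_1$ right divides~$x^{(r)}$. If moreover
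$x^{(r)} \ne 1$, then $\s_1$ does, whence $x_{r+1} \ne 1$ and
$\vert x^{(r+1)} \vert < \vert x^{(r)} \vert$. So there is a least $p \ge 1$ with
$x^{(p)} = 1$. Then $x^{(r-1)} = \Phi^{p-r}(x_p) \cdots \Phi(x_{r+1})\,x_r$ holds
for $1 \le r \le p$, and $(x_p, \dots, x_1)$ is as required.

Let $(y_q, \dots, y_1)$ be any sequence with the required properties. Put
$y^{(r-1)} = \Phi^{q-r}(y_q) \cdots y_r$ for $1 \le r \le q$, and $y^{(q)} = 1$.
Then $y^{(0)} = x$, and $y^{(r-1)} = \Phi(y^{(r)})\,y_r$ with $\Phi(y^{(r)})$
reduced. Lemma~\ref{L:Head} inductively gives $y_r = x_r$ and
$y^{(r)} = x^{(r)}$. As $y^{(r)} \ne 1$ holds for $1 \le r < q$, we have $q = p$.
\end{proof}

The sequence $(x_p, \dots, x_1)$ is the \emph{splitting} of~$x$, and $p$ is the
\emph{breadth} of~$x$. For $p = 1$, we have $x' = 1$. For $p \ge 2$, the
braid~$x'$ is nontrivial and its splitting is $(x_p, \dots, x_2)$.

\subsection{The $\ShortLex$-ordering}

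The $\ShortLex$-extension of a linear ordering compares finite sequences by
their lengths and, when these agree, by the leftmost entries where they differ.

\begin{defi}
On~$\BB2$, we put $\s_1^d \lf \s_1^e$ for $d < e$. On~$\BB n$ with $n \ge 3$, we
put $x \lf y$ if the splitting of~$x$ precedes that of~$y$ in the
$\ShortLex$-extension of $(\BB{n-1}, \lf)$.
\end{defi}

By induction on~$n$, the relation~$\lf$ is a linear ordering of~$\BB n$ with
least element~$1$. Theorem~A$(ii)$ will follow once we know that $\lf$ coincides
with~$<$ for every~$n$.

\begin{lemm}
\label{L:Rec}
Assume $x \lf y$ in~$\BB n$, with $n \ge 3$. Then either

$(a)$ $x' = y'$, and $x_1 \lf y_1$ holds in~$\BB{n-1}$, or

$(b)$ $x' \lf y'$, and $y'$ has smaller breadth than~$y$.
\end{lemm}

\begin{proof}
Let $p \le q$ be the breadths of~$x$ and~$y$. For $q = 1$, we are in case~$(a)$.
For $p = 1 < q$, we have $x' = 1 \ne y'$, and we are in case~$(b)$. For
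$p \ge 2$, the splittings of~$x'$ and~$y'$ are obtained from those of~$x$ and~$y$
by deleting the last entry, and the claim follows from the definition
of~$\ShortLex$.
\end{proof}

\section{Paths in the positive monoid}
\label{S:Paths}

We now establish two properties of paths in the Cayley graph of~$\BB n$. Both
are checked on a single letter.

\subsection{Paths}

\begin{defi}
For $x, y$ in~$\BB n$, a \emph{path from~$x$ to~$y$} is a word~$w$ in the letters
$\s_1^{\pm1}, \dots, \s_{n-1}^{\pm1}$, possibly empty, such that
$x\overline w = y$ and $x\overline v$ is positive for every prefix~$v$ of~$w$. We
write $x \go y$ if some path from~$x$ to~$y$ contains no~$\s_{n-1}\inv$.
\end{defi}

Paths can be concatenated. If $w$ is a path from~$x$ to~$y$, then $w\inv$ is a
path from~$y$ to~$x$, the word~$\Phi(w)$ is a path from~$\Phi(x)$ to~$\Phi(y)$,
and $w$ is a path from~$cx$ to~$cy$ for every positive~$c$. The relation~$\go$ is
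reflexive and transitive and, for $z$ positive, we have
\begin{equation}
\label{E:Free}
z \go zh \quad\text{for $h \in \BB n$}, \qquad
zh \go z \quad\text{for $h \in \BB{n-1}$}.
\end{equation}

\subsection{Following a right divisor}

\begin{lemm}
\label{L:Persist}
Assume that there is a path from~$u$ to~$y$ each of whose letters
is~$\s_{i+1}\inv$ or some~$\s_j^{\pm1}$ with $j \ge i+2$. Then $u \multe \s_i$
implies $y \multe \s_i$.
\end{lemm}

\begin{proof}
We may assume that the path has one letter. If this letter is~$\s_j$, the result
holds because $\s_j$ commutes with~$\s_i$. If it is~$\s_j\inv$, then
$u \multe \s_j$ holds since $y$ is positive. Garside's lemma gives
$u = z\s_i\s_j$ with $z$ positive, whence $y = z\s_i$. If it is~$\s_{i+1}\inv$,
we find in the same way $u = z\s_{i+1}\s_i\s_{i+1}$, whence
$y = z\s_{i+1}\s_i$.
\end{proof}

\subsection{Translating a path on the right}

\begin{nota}
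We put $\tau_i = \s_i\s_{i+1} \cdots \s_{n-1}$ for $1 \le i \le n-1$, and
$\tau_n = 1$.
\end{nota}

\begin{lemm}
\label{L:Translate}
Assume that there is a path from~$x$ to~$z$ each of whose letters is~$\s_i$ or
some~$\s_j^{\pm1}$ with $j > i$. Then we have $x\tau_i \go z\tau_i$.
\end{lemm}

\begin{proof}
Again we may assume that the path has one letter. The braid relations give
$\s_j\tau_i = \tau_i\s_{j-1}$ for $i < j \le n-1$. So, if $h$ is a product of
generators~$\s_j$ with $j > i$, then $h\tau_i$ lies in~$\tau_i\BB{n-1}$, and
\eqref{E:Free} implies
\begin{equation}
\label{E:Both}
v\tau_i \go vh\tau_i \quad\text{and}\quad vh\tau_i \go v\tau_i
\quad\text{for every positive braid~$v$.}
\end{equation}
Taking $h = \s_j$ settles the case of the letters~$\s_j^{\pm1}$. For the
letter~$\s_i$, we use~\eqref{E:Free}, and then \eqref{E:Both} with $v = x\s_i$
and $h = \tau_{i+1}$:
\begin{equation*}
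x\tau_i \;\go\; x\tau_i\tau_i = (x\s_i)\,\tau_{i+1}\,\tau_i
\;\go\; (x\s_i)\,\tau_i. \qedhere
\end{equation*}
\end{proof}

\section{Connection with the braid order}
\label{S:Order}

We shall prove the following statement by induction on $n \ge 2$.
\begin{quote}
$(P_n)$\quad If $x \lf y$ holds in~$\BB n$, there is an upper path from~$x$
to~$y$.
\end{quote}

\subsection{From lower paths to upper paths}

In this subsection, we fix $n \ge 3$ and assume $(P_m)$ for $2 \le m < n$. The
assumption is used in the following form.

\begin{lemm}
\label{L:Sign}
Assume $1 \le i \le n-2$. If there is a path from~$u$ to~$y$ whose letters all
have index larger than~$i$, then there is such a path that does not contain both
$\s_{i+1}$ and~$\s_{i+1}\inv$.
\end{lemm}

\begin{proof}
Put $J = \{i+1, \dots, n-1\}$ and $m = n-i$, so that $M_J = \Phi(\BB m)$ and
$\s_{i+1} = \Phi(\s_{m-1})$. The $J$-head is constant along the given path, so we
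have $u = c\,\Phi(a)$ and $y = c\,\Phi(b)$ with $c$ positive and $a, b$
in~$\BB m$. As $\lf$ is linear, $(P_m)$ provides a path~$w$ from~$a$ to~$b$
in~$\BB m$ that is empty, upper, or the inverse of an upper path. In each case,
$w$ does not contain both $\s_{m-1}$ and~$\s_{m-1}\inv$, and $\Phi(w)$ is the
required path.
\end{proof}

Here is the main step.

\begin{prop}
\label{P:Key}
Assume that $y$ is reduced and that there is a lower path of index~$i$ from~$x$
to~$y$. Then we have $x\tau_i \go y$.
\end{prop}

\begin{proof}
We use descending induction on~$i$. Cut the path at its last letter~$\s_i$. We
obtain a positive braid~$z$, a path from~$x$ to~$z$ as in
Lemma~\ref{L:Translate}, and a path~$w$ from $u = z\s_i$ to~$y$ whose letters all
have index larger than~$i$. Lemma~\ref{L:Translate} gives
$$x\tau_i \;\go\; z\tau_i = u\tau_{i+1},$$
so it suffices to prove $u\tau_{i+1} \go y$.

For $i = n-1$, the path~$w$ is empty, and we have $u\tau_n = y$. Assume
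$i \le n-2$. By Lemma~\ref{L:Sign}, we may suppose that $w$ does not contain both
$\s_{i+1}$ and~$\s_{i+1}\inv$. Now $w$ must contain~$\s_{i+1}$: otherwise, as
$u \multe \s_i$ holds, Lemma~\ref{L:Persist} would give $y \multe \s_i$, whereas
$y$ is reduced. Hence $w$ is a lower path of index~$i+1$ from~$u$ to~$y$, and the
induction hypothesis gives $u\tau_{i+1} \go y$.
\end{proof}

\subsection{The induction}

\begin{prop}
\label{P:Main}
The statement $(P_n)$ is true for every $n \ge 2$.
\end{prop}

\begin{proof}
For $d < e$, the word~$\s_1^{e-d}$ is an upper path from~$\s_1^d$ to~$\s_1^e$, so
$(P_2)$ holds. Let $n \ge 3$, and assume $(P_m)$ for $2 \le m < n$. Let $x \lf y$
in~$\BB n$. We use induction on the breadth of~$y$, following the two cases of
Lemma~\ref{L:Rec}; breadth one falls under case~$(a)$.

In case~$(a)$, $(P_{n-1})$ gives an upper path from~$x_1$ to~$y_1$. It is also a
path from $\Phi(x')\,x_1 = x$ to $\Phi(x')\,y_1 = y$.

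In case~$(b)$, the induction hypothesis gives an upper path from~$x'$ to~$y'$.
Its flip is a lower path, say of index~$i$, from~$\Phi(x')$ to the reduced
braid~$\Phi(y')$. Using Proposition~\ref{P:Key} for the third step and
\eqref{E:Free} for the others, we obtain
$$x \;\go\; \Phi(x') \;\go\; \Phi(x')\,\tau_i \;\go\; \Phi(y') \;\go\; y.$$
Choose the word $\s_i \cdots \s_{n-1}$ for the second step. The resulting path
from~$x$ to~$y$ contains~$\s_{n-1}$ and no~$\s_{n-1}\inv$, so it is upper.
\end{proof}

\begin{proof}[Proof of Theorem~A$(ii)$]
By Proposition~\ref{P:Main}, $x \lf y$ implies $x < y$. Conversely, assume
$x < y$. Each of $x = y$ and $y \lf x$ would give $x < x$, contrary to
acyclicity, so we have $x \lf y$. Thus $<$ and~$\lf$ coincide on~$\BB n$, and
likewise on~$\BB{n-1}$. The statement is now the definition of~$\lf$.
\end{proof}

\begin{exam}
In~$\BB3$, take $x = \s_2^e$ with $e \ge 1$, and $y = \s_1\s_2$. The splittings
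are $(\s_1^e, 1)$ and $(\s_1, \s_1, 1)$, so $x \lf y$ holds. We have
$x' = \s_1^e$ and $y' = \s_2\s_1$, and the upper path constructed from~$x'$
to~$y'$ is $\s_1^{-e}\s_2\s_1$. Its flip $\s_2^{-e}\s_1\s_2$ is a lower path of
index~$1$ from~$x$ to~$y$, which contains both $\s_2$ and~$\s_2\inv$. In
Proposition~\ref{P:Key} we find $z = 1$, and Lemma~\ref{L:Translate} turns the
prefix~$\s_2^{-e}$ into the path~$\s_1^{-e}$ from~$x\tau_1$ to $\tau_1 = y$. The
outcome is the upper path $\s_1\s_2\s_1^{-e}$ from~$x$ to~$y$.
\end{exam}

\section{Applications}
\label{S:Appl}

The proof of Theorem~A is complete, and we turn to consequences. Here we use
further standard facts from Garside's theory, see~\cite{Gar}
or~\cite[Chapter~9]{Eps}. Any two elements of~$\BB n$ have a least common left
multiple (left lcm). The left and right divisors of the half twist~$\Delta_n$
form one and the same finite set~$\Sigma$, which contains every~$\s_i$. Finally,
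$\Delta_n^2$ is central. In particular, each braid $\Delta_n^2\s_i^{\pm1}$ is
positive, and so is $\Delta_n^{2\ell}\,\overline w$ for every word~$w$ of length
at most~$\ell$.

\subsection{Linearity and the well-order property}

Neither of the following results, due to Dehornoy~\cite{Deh} and
Laver~\cite{Lav} respectively, has been used above.

\begin{coro}
The ordering~$<$ of~$B_n$ is linear, and its restriction to~$\BB n$ is a
well-ordering.
\end{coro}

\begin{proof}
Left multiplication by a large power of~$\Delta_n^2$ brings any two braids
into~$\BB n$, where $<$ is the linear ordering~$\lf$. The latter is a
well-ordering by induction on~$n$, since $\ShortLex$-extension preserves that
property.
\end{proof}

\subsection{Complexity}

We recall the usual division procedure. The integer~$n$ is fixed.

\begin{lemm}
\label{L:Div}
Given $s$ in~$\Sigma$ and a positive word~$w$ of length~$\ell$, one can decide in
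time~$O(\ell)$ whether $\overline w \multe s$ holds and, if it does, find a
positive word for~$\overline w s\inv$.
\end{lemm}

\begin{proof}
For $s$ in~$\Sigma$ and each~$j$, write the left lcm of~$s$ and~$\s_j$ as
$\tilde s\s_j = ts$. This lcm lies in~$\Sigma$, hence so do its left
divisors~$\tilde s$ and~$t$, and we store them in a finite table. For $z$
positive, $z\s_j \multe s$ is equivalent to $z \multe \tilde s$, and we have
$z\s_js\inv = (z\tilde s\inv)\,t$. So we read~$w$ from right to left and, at each
letter~$\s_j$, we replace~$s$ with~$\tilde s$ and write a word for~$t$ on the
left of the output. The division succeeds exactly when the final value of~$s$
is~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Multiply both braids on the left by~$\Delta_n^{2\ell}$, letting each negative
letter absorb one factor~$\Delta_n^2$. This preserves their order and produces,
in linear time, positive words of total length $L = O(\ell)$. We show by
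induction on~$n$ that, for positive braids~$x, y$ given by such words, one can
decide which of $x < y$, $x = y$, $y < x$ holds in time~$O(L^2)$. This is clear
for $n = 2$.

For $n \ge 3$, we compute the splittings: divide by $\s_1, \dots, \s_{n-2}$ as
long as possible, flip, and repeat until the word is empty. Each successful
division shortens the word, and, after a flip, a nonempty word is divisible
by~$\s_1$. So there are $O(L)$ attempted divisions and flips, each of
cost~$O(L)$ by Lemma~\ref{L:Div}. If the breadths differ, Theorem~A gives the
answer. Otherwise, it reduces the question to comparing the pairs~$(x_r, y_r)$
in~$\BB{n-1}$. There are at most $L+1$ pairs, and their lengths
$L_r = \vert x_r \vert + \vert y_r \vert$ add up to~$L$. As
$\sum L_r^2 \le L^2$ holds, the total cost is~$O(L^2)$.
\end{proof}

\subsection{The Burckel normal form}

We follow the description of Burckel's construction given
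in~\cite[Section~5]{Alt}. For $n \ge 3$, a positive $n$-strand word~$w$ factors
uniquely as $\Phi^{q-1}(w_q) \cdots \Phi(w_2)\,w_1$, where the~$w_r$ are positive
$(n-1)$-strand words and $w_r$ ends with~$\s_1$ for $r \ge 2$; here $w_1$ is the
longest suffix avoiding~$\s_{n-1}$, and so on. Call $(w_q, \dots, w_1)$ the
splitting of~$w$. Positive words are linearly ordered by a relation~$\sqsubset$,
which compares lengths for $n = 2$ and, for $n \ge 3$, compares splittings in the
$\ShortLex$-extension of the ordering of $(n-1)$-strand words. The \emph{Burckel
normal form} of~$x$ is the $\sqsubset$-least positive word representing~$x$.

On the other hand, the \emph{$\Phi$-normal form}~$N(x)$ is the unique positive
word for~$x$ if $n = 2$. For $n \ge 3$, it is
$\Phi^{p-1}(N(x_p)) \cdots \Phi(N(x_2))\,N(x_1)$, where $(x_p, \dots, x_1)$ is
the splitting of~$x$. The next statement contains both the identification of the
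two normal forms obtained in~\cite{Alt} and the theorem of~\cite{Bur} used there.

\begin{coro}
For $x, y$ in~$\BB n$, the relation $x < y$ is equivalent to
$N(x) \sqsubset N(y)$, and $N(x)$ is the Burckel normal form of~$x$.
\end{coro}

\begin{proof}
We use induction on~$n$, the case $n = 2$ being trivial. For $2 \le r \le p$, the
braid~$x_r$ is a nontrivial right divisor of~$x^{(r-1)}$, so $N(x_r)$ ends
with~$\s_1$. Hence the splitting of~$N(x)$ is $(N(x_p), \dots, N(x_1))$, and the
first assertion follows from Theorem~A.

Let $w$ be a positive word for~$x$, with splitting $(w_q, \dots, w_1)$. We prove
$N(x) \sqsubseteq w$ by induction on~$q$. For $q = 1$, this is the result for
$n-1$ strands, and for $p = 1 < q$ it is obvious. Assume $p, q \ge 2$, and let
$v$ be the word with splitting $(w_q, \dots, w_2)$. As
$x = \Phi(\overline v)\,\overline{w_1}$ holds, the head of~$\Phi(\overline v)$
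is~$\Phi(x')$. So $\overline v$ lies in~$x'\BB n$, which implies
$x' \le \overline v$, and therefore
$$N(x') \sqsubseteq N(\overline v) \sqsubseteq v.$$
The splittings of~$N(x)$ and~$w$ are those of~$N(x')$ and~$v$, followed
by~$N(x_1)$ and~$w_1$ respectively. If $N(x') \sqsubset v$ holds, we are done.
Otherwise we have $N(x') = v$, hence $x_1 = \overline{w_1}$, and the result for
$n-1$ strands gives $N(x_1) \sqsubseteq w_1$.
\end{proof}

\section{Open questions}
\label{S:Open}

\subsection{Acyclicity}

Since $\lf$ coincides with~$<$, it is invariant under left multiplication and
satisfies $x \lf x\s_i$. So all three statements for which
\cite[Section~6.2]{Alt} requests a direct proof are covered. Our derivation of
them uses acyclicity, although Proposition~\ref{P:Main} does not.

\begin{ques}
Is there an equally short proof of $x \lf x\s_i$ that relies on Garside's lemma
alone?
\end{ques}

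\subsection{Other Artin--Tits monoids}

The proofs of Lemmas~\ref{L:Head} and~\ref{L:Persist} only involve common
multiples of two generators. By contrast, Lemma~\ref{L:Translate} depends on the
relation $\s_j\tau_i = \tau_i\s_{j-1}$, which is specific to type~$A$. The
negative results of~\cite{FrG} suggest that few coverings by parabolic submonoids
behave like the one considered here.

\begin{ques}
Does Proposition~\ref{P:Key} have a counterpart for some covering of an
Artin--Tits monoid of type~$D$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ArP} D.~Arcis and L.~Paris, \emph{Ordering Garside groups},
arXiv:1706.00655.

\bibitem{Bur} S.~Burckel, \emph{The wellordering on positive braids}, J. Pure
Appl. Algebra \textbf{120} (1997) 1--17.

\bibitem{Deh} P.~Dehornoy, \emph{Braid groups and left distributive operations},
Trans. Amer. Math. Soc. \textbf{345} (1994) 115--150.

\bibitem{Han} P.~Dehornoy, \emph{A fast method for comparing braids}, Adv. Math.
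\textbf{125} (1997) 200--235.

\bibitem{Sti} P.~Dehornoy, \emph{Still another approach to the braid ordering},
Pacific J. Math. \textbf{232} (2007) 139--176; arXiv:math/0506495.

\bibitem{Alt} P.~Dehornoy, \emph{Alternating normal forms for braids and locally
Garside monoids}, J. Pure Appl. Algebra \textbf{212} (2008) 2413--2439;
arXiv:math/0702592.

\bibitem{Eps} D.~Epstein, J.~Cannon, D.~Holt, S.~Levy, M.~Paterson, and
W.~Thurston, \emph{Word Processing in Groups}, Jones and Bartlett (1992).

\bibitem{Fro} J.~Fromentin, \emph{The well-ordering of dual braid monoids},
arXiv:0712.3836.

\bibitem{FrG} J.~Fromentin and E.~Godelle, \emph{Alternating decomposition of a
product in a spherical type Artin--Tits monoid}, arXiv:2609.04757.

\bibitem{Gar} F.A.~Garside, \emph{The braid group and other groups}, Quart. J.
Math. Oxford \textbf{20} (1969) 235--254.

\bibitem{Ito} T.~Ito, \emph{On finite Thurston-type orderings of braid groups},
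arXiv:0810.4074.

\bibitem{Lar} D.M.~Larue, \emph{On braid words and irreflexivity}, Algebra
Universalis \textbf{31} (1994) 104--112.

\bibitem{Lav} R.~Laver, \emph{Braid group actions on left distributive
structures, and well orderings in the braid groups}, J. Pure Appl. Algebra
\textbf{108} (1996) 81--98.

\end{thebibliography}

\end{document}
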